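\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{cond}[theorem]{Condition}
\numberwithin{equation}{section}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}
\def\L{\mathscr L}\def\A{\mathscr A}\def\eps{\varepsilon}

\begin{document}

\centerline{\Large\bf Integral tests for strong solutions of}
\medskip
\centerline{\Large\bf nonlinear branching equations}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{Abstract}
\medskip

We give an integral test on the branching mechanism which decides whether the stochastic equation of a pure jump nonlinear branching process with a smooth decreasing rate has a strong solution. When the integral converges, as it does for every stable mechanism of index in $(1,2)$, a smooth rate admits a strong solution if and only if it is nondecreasing. General drift and diffusion terms are also treated. A version of the test in terms of Wiener--Hopf factors covers all pure jump L\'evy processes of unbounded variation, with jumps of both signs.

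\section{Introduction}

Let $Z=(Z_t)_{t\ge0}$ be a L\'evy process and let $R$ be a strictly positive, locally Lipschitz function on an open interval $D$. Running $Z$ with the inverse of the integral functional $\int_0^t ds/R(Z_s)$ produces a weak solution of
\begin{equation}\label{eq}
\begin{split}
X_t=x&-b\int_0^tR(X_s)ds+\int_0^t\sqrt{2cR(X_s)}\,dB_s
+\int_0^t\!\int_{|z|\le1}\!\int_0^{R(X_{s-})}\!z\,\tilde M(ds,dz,du)\\
&+\int_0^t\!\int_{|z|>1}\!\int_0^{R(X_{s-})}\!z\,M(ds,dz,du).
\end{split}
\end{equation}
Here $b\in\R$, $c\ge0$ and the L\'evy measure $\Pi$ are the characteristics of $Z$. The process $B$ is a Brownian motion, $M$ is a Poisson random measure with intensity $ds\,\Pi(dz)\,du$, and $\tilde M$ is its compensated version. When $D=(0,\infty)$ and $Z$ has no negative jumps, $X$ is called a \emph{continuous-state nonlinear branching process} with rate $R$. We look for necessary and sufficient conditions under which $B$ and $M$ determine $X$.

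Equations of this form are the usual way of placing several branching populations on one probability space. They underlie the flows of Dawson and Li \cite{DL} and the models of Li et al.\ \cite{LYZ}. Rates which decrease somewhere, such as $R(x)=xe^{-x}$, describe populations that reproduce more slowly when crowded.

The law of $X$ has been studied in detail through integral functionals. D\"oring and Kyprianou \cite{DK} and Kolb and Savov \cite{KS} characterize the finiteness of perpetual integrals. Li and Zhou \cite{LZ} obtain integral tests for the extinction and explosion of $X$, and Baguley et al.\ \cite{BDS} treat entrance from infinity. None of these tests requires $R$ to be increasing.

The pathwise theory is less complete. For jumps of bounded variation, an $L^1$ estimate gives pathwise uniqueness for every Lipschitz rate; see Graham \cite{Gr}. For positive jumps of unbounded variation, the theorems of Fu and Li \cite{FL}, Li and Mytnik \cite{LM} and Li and Pu \cite{LP} apply to \eqref{eq} when $R$ is nondecreasing. This is still a standing hypothesis in Li et al.\ \cite{LZZ}. An example in \cite{LP} shows that monotonicity cannot be omitted from the general theorem of that paper. For the related equation $dX_t=\sigma(X_{t-})dZ_t$ with stable noise, uniqueness under H\"older conditions is proved in \cite{Ko,Fo}. The counterexamples of Barlow \cite{Ba} and Bass et al.\ \cite{BBC} rely on coefficients that are not Lipschitz.

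It is stated in \cite[Section 2]{LZ}, with a reference to \cite[Theorem IV.9.1]{IW}, that local Lipschitz continuity of $R$ suffices for pathwise uniqueness. However, that theorem requires the $L^2$ distance between the jump coefficients at $x$ and $y$ to be $O(|x-y|)$. In \eqref{eq} this distance is of order $|R(x)-R(y)|^{1/2}$. We show that the statement is false, and we identify the mechanisms for which it fails. The integral tests of \cite{LZ} concern only the law of $X$ and are not affected.

Suppose for the moment that $c=0$ and that $Z$ is spectrally positive and not a subordinator, with Laplace exponent $\psi$. If $R\in C^1$ and $R'<0$, we prove that \eqref{eq} has a strong solution if and only if, for large $\lambda_0$,
\[
\int_{\lambda_0}^\infty\frac{\psi(\lambda)}{\lambda^3}\int_{\lambda_0}^\lambda\frac{\xi^2}{\psi(\xi)^2}\,d\xi\,d\lambda=\infty .
\]
If the integral converges, then \emph{no} $C^1$ rate other than a nondecreasing one admits a strong solution. So in that case the monotonicity assumed in the literature is necessary, however smooth the rate is.

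Heuristically, this is again a question about an integral functional. If $R$ decreases, the lower of two solutions receives more jumps than the upper one. After a time change, their difference becomes a process $U$ which moves like $-Z$ above zero and like $Z$ below zero. The solutions can separate when $\int_{0+}ds/|U_s|$ is finite. The process $U$ is a continuous-time analogue of the oscillating random walk of Kemperman \cite{Ke} and Rogozin and Foss \cite{RF}, from whom we take the idea of using Wiener--Hopf factors. Our main tool is a family of functions on which the generator of $U$ acts explicitly. Test functions built from potential kernels appear in \cite{Ko,Fo}, and limits of perturbed pairs of solutions appear in \cite{Ba,BBC}.

Section 2 contains the notation, the integral tests and some examples. All proofs are given in Section 3.

\section{Notations and main results}

We work on a filtered probability space $(\Omega,\mathscr G,\mathscr G_t,\P)$ satisfying the usual hypotheses and carrying $B$ and $M$. From now on $Z$ starts at $0$. Together with \eqref{eq} we consider the more general equation of \cite{LYZ},
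\begin{equation}\label{geq}
\begin{split}
X_t=x&+\int_0^t\beta(X_s)ds+\int_0^t\sigma(X_s)dB_s
+\int_0^t\!\int_{|z|\le1}\!\int_0^{R(X_{s-})}\!z\,\tilde M(ds,dz,du)\\
&+\int_0^t\!\int_{|z|>1}\!\int_0^{R(X_{s-})}\!z\,M(ds,dz,du).
\end{split}
\end{equation}
The functions $\beta$, $\sigma$ and $R$ are always locally Lipschitz on $D$, and $R>0$. Equation \eqref{eq} is the case $\beta=-bR$, $\sigma=\sqrt{2cR}$.

A \emph{window} is an open interval $I$ with compact closure in $D$. A \emph{solution in $I$} is a c\`adl\`ag adapted process which satisfies the equation up to and including its exit time $\tau_I$ from $I$. A \emph{solution} is a process which is a solution in every window containing $x$. It is \emph{strong} if it is adapted to the augmented filtration of $(B,M)$. \emph{Pathwise uniqueness} means that, for every $I$ and $x\in I$, any two solutions in $I$ with the same $x$, $B$ and $M$ agree up to $\tau_I$.

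We begin with branching processes, so $D=(0,\infty)$ and $\Pi$ is carried by $(0,\infty)$. Put
\[
\psi_*(\lambda)=\lambda+\int_{(0,1]}(e^{-\lambda z}-1+\lambda z)\Pi(dz),\qquad
J_*=\int_1^\infty\frac{\psi_*(\lambda)}{\lambda^3}\int_1^\lambda\frac{\xi^2}{\psi_*(\xi)^2}\,d\xi\,d\lambda .
\]
If $c=0$ and $Z$ is not a subordinator, then $\psi_*$ is comparable to $\psi$ at infinity. Since $\psi_*(\xi)/\xi$ is nondecreasing, the inner integral is at least $(\lambda-1)\lambda^2/\psi_*(\lambda)^2$. Hence $J_*<\infty$ implies Grey's condition for the jump part,
\begin{equation}\label{grey}
\int_1^\infty\frac{d\lambda}{\psi_*(\lambda)}<\infty .
\end{equation}
This in turn forces the jumps to have unbounded variation.

\begin{cond}\label{C}
Either $\sigma$ is constant, or $\Pi$ has a nonincreasing density on some interval $(0,\delta)$.
\end{cond}

For \eqref{eq} with $c=0$, this condition places no restriction on $\Pi$.

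\begin{theorem}\label{t1}
Suppose that Condition \ref{C} holds, $J_*<\infty$ and $R\in C^1$. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $R$ is nondecreasing;
\item[(ii)] pathwise uniqueness holds for \eqref{geq}.
\end{itemize}
In the case of equation \eqref{eq}, they are also equivalent to
\begin{itemize}
\item[(iii)] a strong solution exists for some/all $x>0$.
\end{itemize}
Moreover, if $R'(x)<0$, there are a window $I\ni x$ and two solutions $X,Y$ of \eqref{geq} in $I$, started at $x$ and driven by the same $B$ and $M$, such that almost surely $X_t\ne Y_t$ for almost every $t$ before the first of them leaves $I$.
\end{theorem}

\begin{theorem}\label{t2}
Suppose that $J_*=\infty$. Then \eqref{geq} has a pathwise unique strong solution in each of the following cases:
\begin{itemize}
\item[(i)] Condition \ref{C} holds and $R$ is monotone;
\item[(ii)] $\Pi$ has a log-convex density on some interval $(0,\delta)$;
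\item[(iii)] condition \eqref{grey} fails.
\end{itemize}
\end{theorem}

No monotonicity of $R$ is needed in (ii) or (iii). Case (ii) includes every completely monotone L\'evy density, and leads to a complete classification.

\begin{corol}\label{c1}
Suppose that $\Pi$ has a log-convex density near $0$ and that $R\in C^1$. Then pathwise uniqueness holds for \eqref{geq} if and only if $R$ is nondecreasing or $J_*=\infty$.
\end{corol}

\begin{corol}\label{c2}
Let $R\in C^1$ have a negative derivative somewhere.
\begin{itemize}
\item[(i)] If $\Pi$ has density $z^{-1-\alpha}$ near $0$, with $0<\alpha<2$, then pathwise uniqueness holds for \eqref{geq} if and only if $\alpha\le1$.
\item[(ii)] If $\Pi$ has density $z^{-2}(\log\frac1z)^{p-1}$ or $z^{-3}(\log\frac1z)^{-p-1}$ near $0$, with $p>0$, then pathwise uniqueness holds if and only if $p\le1$.
\end{itemize}
\end{corol}

Thus uniqueness is restored both for very weak and for nearly Gaussian small jumps. In the stable case with $1<\alpha<2$, adding a Brownian term does not restore it. When (iii) of Theorem \ref{t1} fails, the proof shows that no solution of \eqref{eq} is even a measurable function of $(B,M)$. In particular, no approximation scheme computed from $B$ and $M$ converges in probability to a solution. In the stable case the equation $dX_t=R(X_{t-})^{1/\alpha}dZ_t$ has the same law as \eqref{eq} and does have a strong solution. The two forms are therefore not interchangeable in pathwise arguments.

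Now let $D=\R$ and allow jumps of both signs. Let $\mathbf e$ be an independent exponential time with mean one. Put $S=\sup_{t\le\mathbf e}Z_t$ and $\hat S=-\inf_{t\le\mathbf e}Z_t$, let $S'$ be an independent copy of $S$, and define
\[
J(Z)=\int_1^\infty\frac{\E[e^{-\lambda\hat S}]}{\E[e^{-\lambda S}]}\,\E\big[e^{-\lambda|S-S'|}\big]\,d\lambda .
\]

\begin{theorem}\label{t3}
Suppose that $c=0$ and $\int_{|z|\le1}|z|\Pi(dz)=\infty$. The following statements about \eqref{eq} are equivalent:
\begin{itemize}
\item[(i)] $J(Z)=\infty$;
\item[(ii)] pathwise uniqueness holds for every nonincreasing $R$;
\item[(iii)] for some $R\in C^1$ and some $x$ with $R'(x)<0$, there is a strong solution started at $x$.
\end{itemize}
The same holds with $J(-Z)$ in (i), nondecreasing $R$ in (ii) and $R'(x)>0$ in (iii). If $Z$ is symmetric, pathwise uniqueness holds for every $R$.
\end{theorem}

\begin{corol}\label{c3}
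Let $Z$ be strictly stable with index $\alpha\in(1,2)$ and L\'evy density $(a_+1_{\{z>0\}}+a_-1_{\{z<0\}})|z|^{-1-\alpha}$, and let $R\in C^1$. Then pathwise uniqueness holds for \eqref{eq} if and only if $(a_+-a_-)R$ is nondecreasing.
\end{corol}

In the branching case we do not know whether Condition \ref{C} can be dropped, or whether $J_*=\infty$ gives uniqueness for non-monotone rates outside cases (ii) and (iii) of Theorem \ref{t2}.

\section{Proofs of the main results}

We write $K$ for finite constants which may change from line to line, and $\asymp$ for two-sided bounds up to such constants. A \emph{Bernstein function} is a function of the form
\begin{equation}\label{bern}
\kappa(s)=k_0+ds+\int_{(0,\infty)}(1-e^{-sz})\mu(dz),\qquad \operatorname{Re}s\ge0,
\end{equation}
where $k_0,d\ge0$ and $\int(1\wedge z)\mu(dz)<\infty$. The proofs use a reference L\'evy process $Z^0$, with $\E[e^{i\xi Z^0_t}]=e^{-t\Psi_0(\xi)}$, and a factorization
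\begin{equation}\label{fac}
q+\Psi_0(\xi)=\kappa(i\xi)\big/\E[e^{i\xi S}],\qquad\xi\in\R .
\end{equation}
Here $q\ge0$, the random variable $S\ge0$ has no atoms, and both $\kappa(s)$ and $1/\E[e^{-sS}]$ are Bernstein functions. We need two instances; see \cite[Chapters VI and VII]{Be} for the fluctuation theory.

\smallskip
\emph{Setting A} (for Theorem \ref{t3}). Take $Z^0=Z$, $q=1$, $S$ as in Section 2, and $\kappa(s)=1/\E[e^{-s\hat S}]$. Then \eqref{fac} is the Wiener--Hopf factorization. The law of $S$ is proportional to the potential measure of a killed ladder height subordinator. Since $Z$ has unbounded variation, this subordinator is not compound Poisson, so $S$ has no atoms.

\smallskip
\emph{Setting B} (for Theorems \ref{t1} and \ref{t2}). Here $\Pi$ is carried by $(0,\infty)$, $\int_{(0,1]}z\Pi(dz)=\infty$, and Condition \ref{C} holds. Fix $\delta\le1$ and a measure $\Pi_0$ on $(0,\infty)$ which has a finite second moment and agrees with $\Pi$ on $(0,\delta]$. Unless $\sigma$ is constant, we require $\Pi_0$ to have a nonincreasing density. The restriction of $\Pi$ to a small interval $(0,\delta]$ will do. Let $Z^0$ be spectrally positive with Laplace exponent
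\[
\psi_0(s)=s+\int(e^{-sz}-1+sz)\Pi_0(dz)=s\phi(s),
\]
where
\[
\phi(s)=1+\int_0^\infty(1-e^{-sz})\Pi_0(z,\infty)dz .
\]
Take $q=0$, $\kappa(s)=s$ and $S=\sup_{t\ge0}Z^0_t$. Then $\E[e^{-sS}]=1/\phi(s)$ and \eqref{fac} holds. The distribution function of $S$ is the scale function of $Z^0$, which is continuous and vanishes at $0$.

\smallskip
In either setting, let $S'$ be an independent copy of $S$. For $\lambda\ge1$ define
\begin{gather*}
G_\lambda(y)=\E[e^{-\lambda|y+S|}],\qquad H_\lambda(y)=\E[e^{-\lambda|y+S-S'|}],\qquad N(\lambda)=H_\lambda(0),\\
F_\lambda=N(\lambda)-H_\lambda,\qquad \gamma(\lambda)=\kappa(\lambda)\E[e^{-\lambda S}],\qquad\theta(\lambda)=N(\lambda)/\gamma(\lambda).
\end{gather*}
In Setting A we have $\int_1^\infty\theta(\lambda)d\lambda=J(Z)$. With $k_0,d,\mu$ taken from the representation \eqref{bern} of $\kappa$, put
\[
v_\lambda(y)=k_0G_\lambda(y)-dG_\lambda'(y)+\int[G_\lambda(y)-G_\lambda(y+z)]\mu(dz).
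\]
Let $H_{\lambda,\eps}$ and $v_{\lambda,\eps}$ be the convolutions of $H_\lambda$ and $v_\lambda$ with $e^{-|y|/\eps}/(2\eps)$, and put $F_{\lambda,\eps}=H_{\lambda,\eps}(0)-H_{\lambda,\eps}$. Finally, $\L^+$ and $\L^-$ denote the generators of $Z^0$ and $-Z^0$.

\begin{lemma}\label{l1}
\begin{itemize}
\item[(i)] The function $v_\lambda(y)$ is jointly continuous and tends to $0$ as $|y|\to\infty$. For $y\ge0$ we have $v_\lambda(y)=\gamma(\lambda)e^{-\lambda y}$.
\item[(ii)] We have $F_{\lambda,\eps}\in C_b^2$, $0\le F_{\lambda,\eps}\le N(\lambda)$ and
\[
\L^\pm F_{\lambda,\eps}(y)=v_{\lambda,\eps}(\mp y)-qH_{\lambda,\eps}(y).
\]
\item[(iii)] For every $y\ne0$, we have $\omega(y):=\inf_{\lambda\ge1}F_\lambda(y)/N(\lambda)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $S$ has no atoms, $G_\lambda'(y)=-\lambda\E[\operatorname{sgn}(y+S)e^{-\lambda|y+S|}]$ is jointly continuous. Also $|G_\lambda(y)-G_\lambda(y+z)|\le1\wedge\lambda z$, so the first assertion follows by dominated convergence. On $[0,\infty)$ we have $G_\lambda(y)=\E[e^{-\lambda S}]e^{-\lambda y}$. The value $v_\lambda(y)$ involves $G_\lambda$ only on $[y,\infty)$, which gives the second assertion.

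(ii) By Fourier inversion,
\begin{equation}\label{four}
H_{\lambda,\eps}(y)=\int_\R\frac{e^{i\xi y}n_\lambda(\xi)}{1+\eps^2\xi^2}d\xi,\qquad
n_\lambda(\xi)=\frac{\lambda\,|\E[e^{i\xi S}]|^2}{\pi(\lambda^2+\xi^2)} .
\end{equation}
The same formula with $\eps=0$ gives $H_\lambda$. The regularity and the bounds follow, since $H_{\lambda,\eps}\ge0$.

By \eqref{fac}, the operator $q-\L^-$ multiplies $e^{i\xi y}$ by $\kappa(-i\xi)/\E[e^{-i\xi S}]$. The operator which takes $G_\lambda$ to $v_\lambda$ commutes with convolution and multiplies $e^{i\xi y}$ by $\kappa(-i\xi)$. Hence $(q-\L^-)H_{\lambda,\eps}$ and $v_{\lambda,\eps}$ are both equal to
\[
\int_\R e^{i\xi y}\frac{\lambda\,\kappa(-i\xi)\E[e^{i\xi S}]}{\pi(\lambda^2+\xi^2)(1+\eps^2\xi^2)}d\xi .
\]
This proves the formula for $\L^-$. The formula for $\L^+$ follows because $F_{\lambda,\eps}$ is even.

(iii) The Bernstein function $1/\E[e^{-sS}]$ has modulus at least one. By \eqref{bern}, its increment between $i\xi$ and $i(\xi-\eta)$ is bounded by a constant depending only on $\eta$. Thus $n_\lambda(\xi-\eta)\le K_\eta n_\lambda(\xi)$ for all $\xi\in\R$ and $\lambda\ge1$. Taking $\eta=\pi/y$, we get
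\[
2N(\lambda)=\int_\R(1-\cos y\xi)\,[n_\lambda(\xi)+n_\lambda(\xi-\eta)]\,d\xi\le(1+K_\eta)F_\lambda(y).\qedhere
\]
\end{proof}

\begin{lemma}\label{l2}
In Setting B the following hold, with $K$ independent of $\lambda$, $\eps$ and $y$.
\begin{itemize}
\item[(i)] $\int_1^\infty\theta(\lambda)d\lambda<\infty$ if and only if $J_*<\infty$.
\item[(ii)] $|yF_{\lambda,\eps}'(y)|\le KF_{\lambda,\eps}(y)$. If $\Pi_0$ has a nonincreasing density, then also $y^2|F_{\lambda,\eps}''(y)|\le KF_{\lambda,\eps}(y)$.
\item[(iii)] If $\Pi_0$ has a log-convex density on $(0,\infty)$, then
\begin{equation}\label{both}
v_\lambda(y)\le\gamma(\lambda)e^{-\lambda|y|}\qquad\text{for all }y\in\R,\ \lambda\ge1 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For $\xi>0$ let $h(\xi)=\xi+\int(\xi z\wedge\xi^2z^2)\Pi_0(dz)$. We have
\[
\psi_0(i\xi)=-\int(1-\cos\xi z)\Pi_0(dz)+i\Big[\xi+\int(\xi z-\sin\xi z)\Pi_0(dz)\Big].
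\]
Both integrands are nonnegative. Their sum, like $e^{-\xi z}-1+\xi z$, is comparable to $\xi z\wedge\xi^2z^2$. Therefore
\begin{equation}\label{comp}
|\psi_0(i\xi)|\asymp h(\xi)\asymp\psi_0(\xi).
\end{equation}

(i) By \eqref{four} and \eqref{comp},
\[
N(\lambda)\asymp\frac1\lambda\int_0^\lambda\frac{d\xi}{\phi(\xi)^2}+\lambda\int_\lambda^\infty\frac{d\xi}{\xi^2\phi(\xi)^2}.
\]
Since $\phi$ increases, the second term is at most $\phi(\lambda)^{-2}$, and so at most the first term. As $\gamma(\lambda)=\lambda/\phi(\lambda)$, we get for $\lambda\ge2$
\[
\theta(\lambda)\asymp\frac{\psi_0(\lambda)}{\lambda^3}\int_1^\lambda\frac{\xi^2}{\psi_0(\xi)^2}d\xi .
\]
The functions $\psi_0$ and $\psi_*$ are at least $\lambda$ and differ by $O(\lambda)$. They are therefore comparable, and (i) follows.

(ii) From $\psi_0'(s)=1+\int z(1-e^{-sz})\Pi_0(dz)$ we obtain $\xi|\psi_0'(i\xi)|\le2h(\xi)$. Next, for every $a>0$,
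\[
\xi^2\Big|\int_0^az^2e^{-i\xi z}dz\Big|\le(\xi^2a^3)\wedge(2\xi a^2)\le K\int_0^a(\xi z\wedge\xi^2z^2)dz .
\]
A nonincreasing density is a mixture of indicators of intervals $(0,a)$. So in that case $\xi^2|\psi_0''(i\xi)|\le Kh(\xi)$.

Now $F_{\lambda,\eps}(y)=\int_0^\infty(1-\cos y\xi)m(\xi)d\xi$, where
\[
m(\xi)=\frac{2\lambda\xi^2}{\pi(\lambda^2+\xi^2)(1+\eps^2\xi^2)\psi_0(i\xi)\psi_0(-i\xi)} .
\]
The function $m$ is bounded and is $O(\xi^{-4})$ at infinity. Differentiating factor by factor and using \eqref{comp}, we find $\xi|m'|\le Km$. In the case of a nonincreasing density we also find $\xi^2|m''|\le Km$. Integration by parts gives
\begin{align*}
yF_{\lambda,\eps}'(y)&=-\int_0^\infty(1-\cos y\xi)(\xi m)'d\xi,\\
y^2F_{\lambda,\eps}''(y)&=\int_0^\infty(1-\cos y\xi)(\xi^2m)''d\xi,
\end{align*}
the second identity being used only in that case. This proves (ii).

(iii) If a Bernstein function has a L\'evy measure with a log-convex tail, then its potential measure has a nonincreasing density on $(0,\infty)$; see \cite[Chapter 11]{SSV}. Let $p$ be the density of $\Pi_0$. The tail of the L\'evy measure of $\phi$ at $z$ is $\int_0^\infty up(z+u)du$, which is log-convex. Hence $S$ has a nonincreasing density $w$. Since $v_\lambda=-G_\lambda'$, for $y>0$ we get
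\begin{align*}
v_\lambda(-y)&=\lambda\int_0^\infty w(y+u)e^{-\lambda u}du-\lambda\int_0^yw(y-u)e^{-\lambda u}du\\
&\le\lambda\int_y^\infty w(y+u)e^{-\lambda u}du\le\lambda e^{-\lambda y}\E[e^{-\lambda S}]=\gamma(\lambda)e^{-\lambda y}.\qedhere
\end{align*}
\end{proof}

We now turn to pairs of solutions. For $e\in\R^2$ and $\mathbf p\in\R^2$ write
\[
\mathscr J_eu(\mathbf p)=\int[u(\mathbf p+ze)-u(\mathbf p)-z1_{\{|z|\le1\}}e\cdot\nabla u(\mathbf p)]\Pi(dz).
\]
Put $r=R(x)-R(y)$, with positive and negative parts $r^+$ and $r^-$. By It\^o's formula, two solutions driven by the same noise solve the martingale problem for
\begin{align*}
\A u={}&\beta(x)u_x+\beta(y)u_y+\tfrac12\sigma(x)^2u_{xx}+\sigma(x)\sigma(y)u_{xy}+\tfrac12\sigma(y)^2u_{yy}\\
&+(R(x)\wedge R(y))\mathscr J_{(1,1)}u+r^+\mathscr J_{(1,0)}u+r^-\mathscr J_{(0,1)}u .
\end{align*}
For a pair $(X,Y)$ we write $\Delta=X-Y$ and $r_s=R(X_s)-R(Y_s)$. The symbols $\L^+_x$ and $\L^+_y$ denote $\L^+$ acting on the first and on the second variable.

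\begin{lemma}\label{l3}
Let $g_1,g_2:\R^2\to[0,1]$ be Borel functions and let $I$ be a window. Suppose that $X_0=Y_0$ and that $(X,Y)$ solves the martingale problem for $\A+g_1\L^+_x+g_2\L^+_y$ up to a stopping time $\tau$, before which it stays in $I^2$. Then
\[
\E[F_\lambda(\Delta_{t\wedge\tau})]=\E\int_0^{t\wedge\tau}\big[(r_s^++g_1)v_\lambda(-\Delta_s)+(r_s^-+g_2)v_\lambda(\Delta_s)\big]ds+e_\lambda(t),
\]
where $g_i=g_i(X_s,Y_s)$ and $|e_\lambda(t)|\le KtN(\lambda)$. In Setting A, and in Setting B with $\Pi\le\Pi_0$, we also have
\[
e_\lambda(t)\le K\,\E\int_0^{t\wedge\tau}F_\lambda(\Delta_s)ds.
\]
The constant $K$ does not depend on $\lambda$, $t$, $g_1$ or $g_2$.
\end{lemma}

\begin{proof}
Let $F=F_{\lambda,\eps}$. Applied to $F(x-y)$, the operator gives
\[
(r^++g_1)\L^+F+(r^-+g_2)\L^-F+\mathscr E,
\]
where $F$ and its images are evaluated at $x-y$. In Setting A, $\mathscr E=0$. In Setting B,
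\begin{align*}
\mathscr E={}&(\tilde\beta(x)-\tilde\beta(y))F'+\tfrac12(\sigma(x)-\sigma(y))^2F''\\
&+r^+\int[F(\cdot+z)-F]\nu(dz)+r^-\int[F(\cdot-z)-F]\nu(dz).
\end{align*}
Here $\nu=\Pi-\Pi_0$ is a finite signed measure, and $\tilde\beta-\beta$ is a constant multiple of $R$.

On $I^2$ the first line is at most $KF$ in absolute value, by Lemma \ref{l2}(ii). The second line is at most $KN(\lambda)$ in absolute value. If $\nu\le0$, it is also at most $KF$, because $F\ge0$. Now use Lemma \ref{l1}(ii). The terms containing $-qH_{\lambda,\eps}$ lie between $-KN(\lambda)$ and $0$. Take expectations and let $\eps\to0$. Since $F_{\lambda,\eps}\to F_\lambda$ and $v_{\lambda,\eps}\to v_\lambda$ uniformly, the lemma follows.
\end{proof}

In the uniqueness proofs we consider two processes with $X_0=Y_0$ which satisfy the equation up to a stopping time $\tau$ and stay in a window $I$ before $\tau$. We show that they agree on $[0,\tau]$. For equation \eqref{geq} with positive jumps, we may first delete all jumps larger than $\delta$, at the cost of adding a multiple of $R$ to $\beta$. Indeed, the atoms of $M$ with $z>\delta$ and $u\le\sup_IR$ arrive at the times of a Poisson process. If $X$ and $Y$ agree at one such time, uniqueness for the reduced equation shows that they agree until just before the next one. They then make the same jump.

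\begin{lemma}\label{l4}
Suppose that $\int_1^\infty\theta(\lambda)d\lambda=\infty$. If $R$ is nonincreasing, or if \eqref{both} holds, then pathwise uniqueness holds.
\end{lemma}

\begin{proof}
In Setting B we may assume that $\Pi\le\Pi_0$, by the remark above. If $R$ is nonincreasing, then $r_s^+>0$ implies $\Delta_s<0$, and $r_s^->0$ implies $\Delta_s>0$. So under either hypothesis, by Lemma \ref{l1}(i),
\[
r_s^+v_\lambda(-\Delta_s)+r_s^-v_\lambda(\Delta_s)\le K\gamma(\lambda)|\Delta_s|e^{-\lambda|\Delta_s|},\qquad s<\tau .
\]
Lemma \ref{l3} with $g_1=g_2=0$ and Gronwall's inequality give
\[
N(\lambda)\E[\omega(\Delta_{t\wedge\tau})]\le\E[F_\lambda(\Delta_{t\wedge\tau})]\le Ke^{Kt}\gamma(\lambda)\,\E\int_0^{t\wedge\tau}|\Delta_s|e^{-\lambda|\Delta_s|}ds .
\]
Divide by $\gamma(\lambda)$ and integrate over $\lambda$. Since $\int_0^\infty|y|e^{-\lambda|y|}d\lambda\le1$, we obtain
\[
\E[\omega(\Delta_{t\wedge\tau})]\int_1^\infty\theta(\lambda)d\lambda\le Kte^{Kt}.
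\]
Thus $\E[\omega(\Delta_{t\wedge\tau})]=0$, and $\Delta_{t\wedge\tau}=0$ a.s.\ by Lemma \ref{l1}(iii).
\end{proof}

\begin{lemma}\label{l5}
Suppose that $\int_1^\infty\theta(\lambda)d\lambda<\infty$, $R\in C^1$ and $R'(x_0)<0$. Then there are a window containing $x_0$ and two solutions in it, started at $x_0$ and driven by the same noise, which a.s.\ differ at almost every time before the first of them leaves the window.
\end{lemma}

\begin{proof}
Choose a window $I=(x_0-a,x_0+a)$ on which $R'\le-a_0<0$. Replace the coefficients by their continuous extensions from $\bar I$ to $\R$ which are constant on each side of $I$.

Fix $\eps\in(0,1)$. Since $\theta$ is integrable, there is $L\ge1/\eps$ with $\theta(L)\le\eps^2$. By Lemma \ref{l1}(i) and compactness, there is $\eta>0$ such that $v_\lambda\ge0$ on $[-\eta,\infty)$ for all $\lambda\in[1,L]$. Let $\chi:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,0]$ and to $0$ on $[\eta,\infty)$. Put
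\[
\A_\eps=\A+\eps\chi(x-y)\L^+_x+\eps\chi(y-x)\L^+_y .
\]
In words, the lower coordinate receives a little extra noise, and both do near the diagonal.

The operators $\A_\eps$ map $C_c^2(\R^2)$ into $C_0(\R^2)$ and satisfy the positive maximum principle. Their coefficients are bounded uniformly in $\eps$. Hence, if $u\in C_c^2$ equals one near the origin, then $\sup_\eps\|\A_\eps u(\cdot/n)\|_\infty\to0$ as $n\to\infty$. This gives conservativeness and compact containment. Also $\A_\eps u\to\A u$ uniformly for every $u\in C_c^2$. By \cite[Theorems 4.5.4, 3.9.1, 3.9.4 and Lemma 4.5.1]{EK}, the following three facts hold:
\begin{itemize}
\item the martingale problem for $\A_\eps$ has a c\`adl\`ag solution $(X^\eps,Y^\eps)$ started at $(x_0,x_0)$;
\item the laws of these solutions are tight;
\item every limit point $(X,Y)$ as $\eps\to0$ solves the martingale problem for $\A$.
\end{itemize}
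By \cite[Theorem 2.3]{Ku11}, a solution of this martingale problem is a weak solution of the corresponding stochastic system. So we may realize $X$ and $Y$ as solutions of \eqref{geq} in $I$ driven by one pair $(B,M)$.

Let $\Delta^\eps=X^\eps-Y^\eps$, and let $\tau^\eps$ be the exit time of $(X^\eps,Y^\eps)$ from $I^2$. Apply Lemma \ref{l3} with $\lambda\in[1,L]$. If $s<\tau^\eps$ and $\Delta_s^\eps\ge0$, then
\[
r_s^+=0,\qquad r_s^-\ge a_0\Delta_s^\eps,\qquad g_2=\eps,\qquad g_1v_\lambda(-\Delta^\eps_s)\ge0.
\]
The case $\Delta^\eps_s\le0$ is symmetric. So the integrand in Lemma \ref{l3} is at least $(a_0|\Delta^\eps_s|+\eps)\gamma(\lambda)e^{-\lambda|\Delta^\eps_s|}$. Since $F_\lambda\le N(\lambda)$, we obtain
\begin{equation}\label{occ}
\E\int_0^{t\wedge\tau^\eps}(|\Delta^\eps_s|+\eps)e^{-\lambda|\Delta^\eps_s|}ds\le K(1+t)\theta(\lambda),\qquad1\le\lambda\le L,
\end{equation}
with $K$ independent of $\eps$. For $1\le\ell\le L$ we have
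\[
e^{-\ell|y|}=\int_\ell^L|y|e^{-\lambda|y|}d\lambda+e^{-L|y|}.
\]
Hence \eqref{occ} and the choice of $L$ give
\[
\E\int_0^{t\wedge\tau^\eps}e^{-\ell|\Delta^\eps_s|}ds\le K(1+t)\Big(\int_\ell^\infty\theta(\lambda)d\lambda+\eps\Big).
\]

Use Skorokhod's representation along a convergent subsequence. Let $\tau$ be the first time at which $X$ or $Y$ leaves the window $(x_0-a/2,x_0+a/2)$. At every continuity point $s<\tau$ of $(X,Y)$, we have $\Delta^\eps_s\to\Delta_s$ and eventually $s<\tau^\eps$. By Fatou's lemma,
\[
\E\int_0^{t\wedge\tau}1_{\{X_s=Y_s\}}ds\le K(1+t)\int_\ell^\infty\theta(\lambda)d\lambda .
\]
Letting $\ell\to\infty$ completes the proof.
\end{proof}

To exclude strong solutions we need uniqueness of the joint law of solution and noise. This approach is due to Engelbert \cite{En} and Cherny \cite{Ch} in the Brownian case.

\begin{lemma}\label{l6}
Let $X$ be a solution of \eqref{eq} in a window $I$, started at $x$. Then $X_{\cdot\wedge\tau_I}$ is a time change of a copy of $x+Z$ stopped on leaving $I$. The law of $(X_{\cdot\wedge\tau_I},B,M)$ is the same for all such solutions.
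\end{lemma}

\begin{proof}
Put $\rho_s=R(X_{s-})$ for $s\le\tau_I$ and $\rho_s=1$ afterwards, and let $A_t=\int_0^t\rho_sds$. Define $\bar B$ by $\bar B_{A_t}=\int_0^t\sqrt{\rho_s}dB_s$. To each atom $(s,z,u)$ of $M$ assign an atom $(A_s,z,u/\rho_s)$ of $M_1$ if $u\le\rho_s$, and an atom $(s,z,u-\rho_s)$ of $M_2$ otherwise.

Take a step function $f_0$ and bounded Borel functions $f_1,f_2$, all with compact support, the last two vanishing near $z=0$. Set
\begin{align*}
w(s,z,u)&=f_1(A_s,z,u/\rho_s)1_{\{u\le\rho_s\}}+f_2(s,z,u-\rho_s)1_{\{u>\rho_s\}},\\
U_t&=\int_0^tf_0(A_s)\sqrt{\rho_s}dB_s+\int_0^t\!\!\iint w\,dM,\\
C_t&=-\frac12\int_0^tf_0(A_s)^2\rho_sds+\int_0^t\!\!\iint(e^{iw}-1)\,ds\,\Pi(dz)\,du .
\end{align*}
Then $e^{iU_t-C_t}$ is a bounded martingale. A change of variables shows that $C_\infty$ is deterministic, and is the sum of the separate exponents of $f_0$, $f_1$ and $f_2$. So $\bar B$ is a Brownian motion, $M_1$ and $M_2$ are Poisson measures with intensity $ds\,\Pi(dz)\,du$ on $\{u\le1\}$ and $\{u>0\}$ respectively, and the three are independent.

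Let $\bar Z$ be the copy of $Z$ built from $\bar B$ and $M_1$. Equation \eqref{eq} says that $X_t=x+\bar Z_{A_t}$ for $t\le\tau_I$. The inverse of $A$ therefore has derivative $1/R(x+\bar Z_\cdot)$ until $x+\bar Z$ leaves $I$, and derivative one afterwards. Thus $A$, $\rho$ and $X_{\cdot\wedge\tau_I}$ are fixed functions of $\bar Z$. The measure $M$ is recovered from $M_1$, $M_2$ and $\rho$. Finally, $B_t=\int_0^t\rho_s^{-1/2}d\bar B_{A_s}$ is the limit in probability of its Riemann sums. This determines the joint law.
\end{proof}

The last lemma is an argument of Yamada--Watanabe type. Its first case is known \cite{FL,LM}.

\begin{lemma}\label{l7}
Let $\Pi$ be carried by $(0,\infty)$. If $R$ is nondecreasing, or if \eqref{grey} fails, then pathwise uniqueness holds for \eqref{geq}.
\end{lemma}

\begin{proof}
Delete the jumps larger than one. Put
\[
k(z)=\int_{(0,1]}(w-z)^+\Pi(dw),\qquad V(y)=y+\int_0^yk(z)dz.
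\]
Then $k$ is nonincreasing and integrable, $V$ is concave, and $V(1/\lambda)\asymp\psi_*(\lambda)/\lambda^2$.

Apply It\^o's formula to $u_\lambda(\Delta)$, where $u_\lambda(y)=|y|+(e^{-\lambda|y|}-1)/\lambda$. Note that $|u_\lambda'|\le1$ and $u_\lambda''(y)=\lambda e^{-\lambda|y|}$. The drift and Brownian terms contribute at most $K|\Delta_s|$. By Taylor's formula the jumps contribute
\[
|r_s|\int_0^\infty u_\lambda''(\Delta_s+z\operatorname{sgn}r_s)k(z)dz .
\]
If $R$ is nondecreasing, this is at most $K\int_0^\infty e^{-\lambda z}k(z)dz$, which tends to $0$ as $\lambda\to\infty$. Gronwall's inequality then gives $\E|\Delta_{t\wedge\tau}|=0$.

In general, split the integral at $z=|y|/2$, where $y=\Delta_s$. On the first part $|y|u_\lambda''(y\pm z)\le1$. On the second part $|y|k(z)\le2V(|y|)$, while $\int u_\lambda''=2$. So the jumps contribute at most $KV(|\Delta_s|)$. Let $\lambda\to\infty$ and use Jensen's inequality. Then $m(t)=\E|\Delta_{t\wedge\tau}|$ satisfies $m(t)\le K\int_0^tV(m(s))ds$. If \eqref{grey} fails, then $\int_{0+}dy/V(y)=\infty$, and so $m=0$ by Osgood's lemma.
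\end{proof}

In each window, weak solutions exist by the martingale problem argument of Lemma \ref{l5}. Weak existence and pathwise uniqueness imply strong existence \cite{Ku14}, and the solutions in different windows are then consistent. So pathwise uniqueness yields a strong solution from every starting point. We can now prove the results of Section 2.

\medskip
\noindent\emph{Proof of Theorem \ref{t1}.}
Since $J_*<\infty$, we are in Setting B, and $\theta$ is integrable by Lemma \ref{l2}(i). Lemma \ref{l7} gives (i)$\Rightarrow$(ii). Lemma \ref{l5} gives (ii)$\Rightarrow$(i) and the last assertion. We have just seen that (ii) implies strong existence for all $x$.

It remains to show, for \eqref{eq}, that if $R'(x_0)<0$ then no solution is a measurable function of $(B,M)$. Suppose that $X$ is such a solution, and let $I$ be the window of Lemma \ref{l5}.

First let $X_0=x_0$, and write $X_{\cdot\wedge\tau_I}=\Theta(B,M)$. By Lemma \ref{l6}, every solution in $I$ started at $x_0$ satisfies the same identity with its own noise. The two solutions of Lemma \ref{l5} then coincide, which is a contradiction.

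Now let $X_0=x$ be arbitrary, and let $T$ be the hitting time of $x_0$. The process $Z$ has no negative jumps and has unbounded variation. So with positive probability $x+Z$ reaches $[x_0,\infty)$ before $0$ and then descends to $x_0$. By Lemma \ref{l6}, $\P(T<\infty)>0$.

Condition on $\{T<\infty\}$. The process $X'=X_{T+\cdot}$, stopped on leaving $I$, is a solution in $I$ started at $x_0$ for the shifted noise $(B',M')$. It remains one after conditioning on any event in $\mathscr G_T$ of positive probability. By Lemma \ref{l6}, $(X',B',M')$ is independent of $\mathscr G_T$. But $X'$ is measurable with respect to $\mathscr G_T\vee\sigma(B',M')$. Hence it is a function of $(B',M')$ alone, and we are back in the first case. \hfill$\Box$

\medskip
\noindent\emph{Proof of Theorem \ref{t2}.}
Case (iii), and case (i) for nondecreasing $R$, are Lemma \ref{l7}. We may thus assume \eqref{grey}, so that the jumps have unbounded variation. Case (i) for nonincreasing $R$ follows from Lemmas \ref{l2}(i) and \ref{l4}.

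In case (ii), the density $p$ is unbounded near $0$. So there is a small $\delta$ at which the convex function $\log p$ has a negative right derivative. Continue $\log p$ linearly beyond $\delta$ with this slope, and let $\Pi_0$ have the resulting density. This density is nonincreasing and log-convex, and it has an exponential tail. We are therefore in Setting B, and Lemmas \ref{l2} and \ref{l4} apply. \hfill$\Box$

\medskip
\noindent\emph{Proof of Corollaries \ref{c1} and \ref{c2}.}
If $J_*<\infty$, a log-convex density is unbounded near $0$, and hence nonincreasing there. So Corollary \ref{c1} follows from Theorems \ref{t1} and \ref{t2}.

All densities in Corollary \ref{c2} are log-convex near $0$. In (i), condition \eqref{grey} fails for $\alpha\le1$. For $1<\alpha<2$ we have $\psi_*(\lambda)\asymp\lambda^\alpha$. The integrand of $J_*$ is then $O((\lambda^{-\alpha}+\lambda^{\alpha-3})\log\lambda)$ at infinity, so $J_*<\infty$. In (ii), $\psi_*(\lambda)$ is comparable at infinity to $\lambda(\log\lambda)^p$ and to $\lambda^2(\log\lambda)^{-p}$, respectively. In both cases the integrand of $J_*$ is comparable to $\lambda^{-1}(\log\lambda)^{-p}$. \hfill$\Box$

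\medskip
\noindent\emph{Proof of Theorem \ref{t3}.}
We use Setting A. Lemma \ref{l4} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) holds because pathwise uniqueness yields strong solutions. If $J(Z)<\infty$, Lemmas \ref{l5} and \ref{l6} exclude (iii), exactly as in the case $X_0=x_0$ above. The second set of equivalences follows by considering $-X$.

If $Z$ is symmetric, then $\L^+=\L^-$. By Lemma \ref{l1}(ii), $v_\lambda$ is even, and so \eqref{both} holds. Moreover $\gamma=1$, and $N(\lambda)\ge1/(K\lambda)$ by \eqref{four}. Thus $J(Z)=\infty$ and Lemma \ref{l4} applies. \hfill$\Box$

\medskip
\noindent\emph{Proof of Corollary \ref{c3}.}
The case $a_+=a_-$ is symmetric. Otherwise let $\varrho=\P(Z_1>0)$, and recall that $\varrho<1/2$ exactly when $a_+>a_-$; see \cite[Chapter VIII]{Be}. The bivariate ascending ladder exponent $\kappa_+$ of $Z$ satisfies
\[
\kappa_+(1,\lambda s)=\lambda^{\alpha\varrho}\kappa_+(\lambda^{-\alpha},s),
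\]
and $\kappa_+(0,s)$ is a positive multiple of $s^{\alpha\varrho}$. Hence, for $\lambda\ge1$,
\[
\E[e^{-\lambda S}]\asymp|\E[e^{i\lambda S}]|\asymp\lambda^{-\alpha\varrho},\qquad \E[e^{-\lambda\hat S}]\asymp\lambda^{-\alpha(1-\varrho)}.
\]
By \eqref{four},
\[
\theta(\lambda)\asymp\lambda^{\alpha(2\varrho-1)-1}\int_0^\lambda(1+\xi)^{-2\alpha\varrho}d\xi .
\]
Since $\alpha>1$, this is integrable if and only if $\varrho<1/2$. So $a_+>a_-$ gives $J(Z)<\infty=J(-Z)$, and the roles are reversed when $a_+<a_-$. The result follows from Theorem \ref{t3}. \hfill$\Box$

\end{document}
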